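\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb S^1}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ho}{\mathcal H_0}
\newcommand{\dd}{\mathrm d}
\newcommand{\WP}{\operatorname{WP}(\mathbb S^1)}
\newcommand{\SLE}{\operatorname{SLE}}
\newcommand{\weld}{\operatorname{SLE}_\kappa^{\mathrm{weld}}}
\newcommand{\Disk}{\mathcal M^{\mathrm{disk}}_{1,0}(\gamma;\ell)}

\title{A short proof of quasi-invariance for SLE welding measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

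\begin{document}
\maketitle

\begin{abstract}
Fan and Sung showed that, for $\kappa\in(0,4)$, composing the welding
homeomorphism of an $\SLE_\kappa$ loop with a Weil--Petersson homeomorphism
does not change the null sets of its law. We give a short proof of their
theorem. As in their work, the welding of quantum disks reduces the problem to
Gaussian multiplicative chaos on the circle. We then expand the underlying field
in the singular vectors of the pullback operator. In these coordinates the
homeomorphism rescales and shifts independent Gaussian variables, so Kakutani's
theorem applies, and the change in the normalization of the chaos is computed by
one Cauchy--Schwarz estimate. The homeomorphism is never approximated by smooth
maps.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Uniformizing the two sides of a Jordan curve produces a homeomorphism of the unit
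circle $\T$, called the welding of the curve. Applied to the $\SLE_\kappa$ loop
\cite{Zhan}, this gives a random element of the group of circle homeomorphisms,
and one can ask which translations of the group preserve the null sets of its
law. The natural candidate is the Weil--Petersson class $\WP$ \cite{TT,Shen}. Its
elements are the weldings of the curves of finite Loewner energy \cite{Wang},
which play for SLE the role that paths of finite Dirichlet energy play for
Brownian motion.

Fan and Sung \cite{FS} proved that these maps do preserve the null sets. The main
obstacle is their low regularity: the derivative of a Weil--Petersson map need
not be continuous or bounded. The three proofs that we know of
\cite{FS,Fan,CHY} all treat smooth maps first and then control a limit. The
purpose of this note is to show that the rough map can be handled directly.

\subsection{Main result}

Let $\eta$ be an $\SLE_\kappa$ loop around $0$, scaled to have conformal radius
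one. Let $f$ and $g$ be conformal maps from the unit disk $\D$ and its exterior
$\D^*$ onto the inside and the outside of $\eta$, normalized by
\begin{equation}\label{eq:normalization}
 f(0)=0,\qquad f'(0)=1,\qquad g(\infty)=\infty,\qquad g(1)=f(1).
\end{equation}
We write $\weld$ for the law of $\psi_\eta:=g^{-1}\circ f|_{\T}$; see
Section~\ref{sec:loop} for details. Two measures are \emph{equivalent} if they
have the same null sets.

\begin{thm}[Fan--Sung {\cite[Theorem~1.2]{FS}}]\label{thm:main}
Let $\kappa\in(0,4)$, let $\psi$ have law $\weld$, and let $\varphi\in\WP$
satisfy $\varphi(1)=1$.
\begin{itemize}
\item The law of $\psi\circ\varphi$ is equivalent to $\weld$.
\item If $\log|(\varphi(\cdot)-1)/(\cdot-1)|\in H^{1/2}(\T)$, then the law of
$\varphi^{-1}\circ\psi$ is equivalent to $\weld$.
\end{itemize}
\end{thm}

The hypothesis in the second item is in fact always satisfied; see
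Remark~\ref{rem:ratio}.

\subsection{Key ingredients of the proof}

Up to equivalence, $\psi$ is the map that matches two independent Gaussian
multiplicative chaos (GMC) measures on the circle, one of them carrying a
singular weight at $1$ (Lemma~\ref{lem:welding}). Composing with $\varphi$ pulls
back one of the two measures. So the task is to show that the pullback of GMC is
a random multiple of a measure whose law is equivalent to that of GMC
(Proposition~\ref{prop:gmc}).

GMC is the limit of the martingale
\[
 \exp\Big(\sum_{n\le N}\big(\tfrac\gamma2\,\xi_ne_n(x)
 -\tfrac{\gamma^2}8\,e_n(x)^2\big)\Big)\,\dd x ,
\]
where the $\xi_n$ are independent standard Gaussians and $(e_n)$ is \emph{any}
orthonormal basis of the mean-zero functions in $H^{1/2}(\T)$. We use this
freedom to adapt the basis to $\varphi$. In Lemma~\ref{lem:svd} we find
orthonormal bases $(e_n)$ and $(f_n)$ with
\[
 e_n\circ\varphi=\lambda_nf_n+\text{constant},\qquad
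 \sum_n(\lambda_n^2-1)^2<\infty .
\]
The pullback of the martingale for $(e_n)$ is then the martingale for $(f_n)$
with $\xi_n$ replaced by $\lambda_n\xi_n$, multiplied by a random constant and by
a \emph{deterministic} function. This function is identified by
Lemma~\ref{lem:diagonal}:
\[
 \sum_n\big((e_n\circ\varphi)^2-f_n^2\big)=-2\log|\varphi'| .
\]
Since $\log|\varphi'|\in H^{1/2}(\T)$, it can be absorbed into a square-summable
shift of the Gaussian variables, and Kakutani's theorem finishes the proof.

\subsection{Comments and related literature}

The reduction to GMC and the use of the Hilbert--Schmidt property of the pullback
operator are due to Fan and Sung. Their argument then applies the
Feldman--H\'ajek theorem, proves the coordinate change rule for GMC under
diffeomorphisms, approximates $\varphi$ by diffeomorphisms in four senses at
once, and passes to the limit through a continuity theorem for GMC that rests on
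moment bounds for Radon--Nikodym derivatives. The weight at $1$ is handled by a
further truncation. Here these steps are replaced by Lemma~\ref{lem:diagonal} and
the proof of Proposition~\ref{prop:gmc}, which are the contribution of this note.
Basis expansions and a diagonalization of the covariance also occur in
\cite{FS}, in the smooth case and in the moment bounds.

Two recent papers prove quasi-invariance along a different route, for the welding
composed with a uniform rotation. Fan \cite{Fan} extends the density formula of
Baverez and Jego \cite{BJ} from analytic to Weil--Petersson maps, using
regularized determinants of Grunsky operators and uniform integrability. Cho,
Healey and Yum \cite{CHY} derive an integration by parts formula from a Ward
identity, compute the relative entropy along smooth flows, and extend the result
by approximation. These longer arguments give more: both include $\kappa=4$, the
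first gives the density and singularity outside $\WP$, and the second gives the
exact entropy. We do not address these refinements.

Apart from classical analysis and probability, we rely on three results from the
literature: Shen's theorem that $\log|\varphi'|\in H^{1/2}(\T)$, the basic
properties of subcritical GMC listed in Section~\ref{sec:gmc-prelim}, and the
welding theorem for quantum disks (Theorem~\ref{thm:disks}). All three are also
inputs of \cite{FS}, and the last two do not involve the map $\varphi$. No result
of \cite{FS,Fan,CHY} is used.

Section~\ref{sec:pullback} contains the two deterministic lemmas,
Section~\ref{sec:gmc} treats GMC, and Section~\ref{sec:sle} proves
Theorem~\ref{thm:main}.

\section{The pullback operator of a Weil--Petersson map}\label{sec:pullback}

\subsection{The Weil--Petersson class and the space \texorpdfstring{$\Ho$}{H0}}

We write $\dd x$ for the uniform probability measure on $\T$ and $\hat p(j)$ for
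the Fourier coefficients of $p$. Set
\[
 \langle p,q\rangle=\sum_{j\in\mathbb Z}|j|\,\hat p(j)\overline{\hat q(j)},
 \qquad \|p\|^2=\langle p,p\rangle .
\]
The space $H^{1/2}(\T)$ consists of the real $p\in L^2(\T)$ with $\|p\|<\infty$.
Its mean-zero elements form a Hilbert space $\Ho$, with orthonormal basis
$\sqrt{2/n}\cos n\theta$, $\sqrt{2/n}\sin n\theta$, $n\ge1$. Let $Pp$ be the
harmonic extension of $p$ to $\D$. If $V$ has finite Dirichlet energy and
boundary values $q$, then $q\in H^{1/2}(\T)$, and the Dirichlet principle and
Green's formula read
\begin{equation}\label{eq:green}
 2\pi\|q\|^2\le\int_\D|\nabla V|^2,\qquad
 2\pi\langle p,q\rangle=\int_\D\nabla Pp\cdot\nabla V .
\end{equation}

\begin{df}
An orientation-preserving homeomorphism $\varphi$ of $\T$ belongs to $\WP$ if it
extends to a quasiconformal map $\omega$ of $\D$ onto itself whose Beltrami
coefficient $\mu$ satisfies $\int_\D|\mu(z)|^2(1-|z|^2)^{-2}\,\dd^2z<\infty$.
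\end{df}

By a theorem of Shen \cite{Shen}, this holds if and only if $\varphi$ is
absolutely continuous and $\log|\varphi'|\in H^{1/2}(\T)$. In particular
$|\varphi'|>0$ a.e. Hence $\varphi$ and $\varphi^{-1}$ preserve null sets, and
composition with either of them preserves convergence in measure. We fix
$\varphi\in\WP$ for the rest of this section.

\subsection{Singular values of the pullback operator}

The next lemma is a form of known results: boundedness of the pullback operator
is in \cite{NS}, and the Hilbert--Schmidt property is in \cite{TT,HS}. We include
a direct proof. It uses the identity by which Alessandrini \cite{Ale} compares
two Dirichlet-to-Neumann maps.

\begin{lem}\label{lem:svd}
There are orthonormal bases $(e_n)$ and $(f_n)$ of $\Ho$ and numbers
$\lambda_n>0$, $c_n\in\mathbb R$ such that
\[
 e_n\circ\varphi=\lambda_nf_n+c_n\quad\text{a.e.},\qquad
 \sum_n(\lambda_n^2-1)^2<\infty,\qquad \sum_nc_n^2<\infty .
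\]
\end{lem}

\begin{proof}
A change of variables gives, for $U$ and $V$ of finite energy,
\begin{equation}\label{eq:sigma}
 \int_\D\nabla(U\circ\omega^{-1})\cdot\nabla(V\circ\omega^{-1})
 =\int_\D\sigma\nabla U\cdot\nabla V ,
\end{equation}
where $\sigma=\det(D\omega)\,(D\omega)^{-1}(D\omega)^{-T}$ is symmetric with
eigenvalues $\big(\frac{1+|\mu|}{1-|\mu|}\big)^{\pm1}$. Thus composition with
$\omega^{\pm1}$ changes energies by a bounded factor, and $|\sigma-I|\le C|\mu|$.
Here and below $C$ depends only on $\|\mu\|_\infty<1$.

By \eqref{eq:green}, $\|q\circ\varphi^{\pm1}\|\le C\|q\|$ for continuous
$q\in\Ho$. So the map taking $q$ to the mean-zero part of $q\circ\varphi$ extends
to a bounded operator $\Pi$ on $\Ho$. Both $q\mapsto q\circ\varphi$ and $\Pi$ are
continuous from $\Ho$ to the topology of convergence in measure, and they differ
by a constant for $q$ in a dense set. Therefore
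\[
 q\circ\varphi=\Pi q+c(q)\qquad\text{for all }q\in\Ho,
\]
with $c$ a continuous linear functional. The same construction for
$\varphi^{-1}$ gives the inverse of $\Pi$.

For continuous $p,q\in\Ho$, put $U=Pp$ and $V=(Pq)\circ\omega$. Since $U$ and
$V\circ\omega^{-1}$ are harmonic, \eqref{eq:green} and \eqref{eq:sigma} give
\[
 2\pi\langle p,\Pi q\rangle=\int_\D\nabla U\cdot\nabla V,\qquad
 2\pi\langle\Pi^{-1}p,q\rangle=\int_\D\sigma\nabla U\cdot\nabla V .
\]
Subtract, apply Cauchy--Schwarz, and use $\|\nabla V\|_{L^2}\le C\|q\|$. This
yields
\[
 \|(\Pi^*-\Pi^{-1})p\|^2\le C\int_\D|\mu|^2|\nabla Pp|^2 .
\]
As $p$ runs through the trigonometric basis, the functions $|\nabla Pp|^2$ add up
to $\sum_{n\ge1}4n|z|^{2n-2}=4(1-|z|^2)^{-2}$. Hence $\Pi^*-\Pi^{-1}$ is
Hilbert--Schmidt, and so is the self-adjoint operator
$\Pi^*\Pi-I=(\Pi^*-\Pi^{-1})\Pi$. Let $(e_n)$ be an orthonormal basis of its
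eigenvectors and $\lambda_n=\|\Pi e_n\|$, so that the eigenvalues are
$\lambda_n^2-1$. Since $\Pi$ is invertible, the vectors $f_n=\Pi e_n/\lambda_n$
form an orthonormal basis. Finally, take $c_n=c(e_n)$.
\end{proof}

\subsection{The log-ratio on the diagonal}

For every orthonormal basis $(h_n)$ of $\Ho$,
\begin{equation}\label{eq:kernel}
 \sum_{n\le N}h_n(x)h_n(y)\longrightarrow-2\log|x-y|
 \qquad\text{in }L^2(\T\times\T).
\end{equation}
Indeed, the $L^2$ inner product is represented on $\Ho$ by an operator with
eigenvalues $1/|j|$, $j\ne0$. So $\sum_{m,n}(\int h_mh_n)^2=\sum_{j\neq0}j^{-2}$
is finite, and the partial sums in \eqref{eq:kernel} are Cauchy. By Parseval's
identity, the limit has Fourier series $\sum_{j\ne0}|j|^{-1}x^jy^{-j}$.

Both sides of \eqref{eq:kernel} are infinite on the diagonal. The next lemma says
that the difference of two such expansions can nevertheless be evaluated there.

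\begin{lem}\label{lem:diagonal}
For the bases of Lemma~\ref{lem:svd},
\[
 \sum_{n\le N}\big((e_n\circ\varphi)^2-f_n^2\big)\longrightarrow
 -2\log|\varphi'|\qquad\text{in }L^1(\T).
\]
\end{lem}

\begin{proof}
We first show that for finitely supported real $(s_n)$ and every $t\in\T$,
\begin{equation}\label{eq:trace}
 \int_{\T}\Big|\sum_ns_nf_n(x)f_n(tx)\Big|^2\dd x\le\frac{\pi^2}3\sum_ns_n^2 .
\end{equation}
For $j,k\ne0$ let $d_{jk}=\sum_ns_n\hat f_n(j)\hat f_n(k)$. Orthonormality gives
$\sum_{j,k}|jk|\,|d_{jk}|^2=\sum_ns_n^2$. The $m$-th Fourier coefficient of the
sum in \eqref{eq:trace} is $\sum_{j+k=m}d_{jk}t^k$, and
\[
 \Big|\sum_{j+k=m}d_{jk}t^k\Big|^2
 \le\sum_{j+k=m}\frac1{|jk|}\sum_{j+k=m}|jk|\,|d_{jk}|^2
 \le\frac{\pi^2}3\sum_{j+k=m}|jk|\,|d_{jk}|^2 ,
\]
because $1/|jk|\le(j^{-2}+k^{-2})/2$. Summing over $m$ proves \eqref{eq:trace}.

Now consider
\begin{align*}
 K_N(x,y)&=\sum_{n\le N}\big(e_n(\varphi(x))\,e_n(\varphi(y))-f_n(x)f_n(y)\big)\\
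 &=\sum_{n\le N}(\lambda_n^2-1)f_n(x)f_n(y)+g_N(x)+g_N(y)+\sum_{n\le N}c_n^2,
\end{align*}
where $g_N=\sum_{n\le N}\lambda_nc_nf_n$ converges in $\Ho$. By the second line
and \eqref{eq:trace}, the functions $x\mapsto K_N(x,tx)$ converge in $L^1(\T)$,
uniformly in $t$. Each depends continuously on $t$ as an element of $L^1(\T)$,
and hence so does the limit $k_t$.

By the first line and \eqref{eq:kernel}, $K_N$ converges in measure on
$\T\times\T$ to $-2\log|(\varphi(x)-\varphi(y))/(x-y)|$. So for almost every $t$,
\[
 k_t(x)=-2\log\Big|\frac{\varphi(x)-\varphi(tx)}{x-tx}\Big|
 \qquad\text{for a.e. }x .
\]
Let $t\to1$ along a sequence of such values. The left side tends to $k_1$ in
$L^1$, and the right side tends to $-2\log|\varphi'|$ a.e. Thus
$k_1=-2\log|\varphi'|$.
\end{proof}

\section{Quasi-invariance of boundary measures}\label{sec:gmc}

\subsection{Preliminaries on Gaussian multiplicative chaos}\label{sec:gmc-prelim}

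Fix $\gamma\in(0,2)$ and put $a=\gamma/2$. Let $\P$ be the law of a sequence
$\xi=(\xi_n)$ of independent standard Gaussians. For any orthonormal basis
$e=(e_n)$ of $\Ho$, the series $h=\sum_n\xi_ne_n$ is the log-correlated field on
$\T$, with covariance $-2\log|x-y|$. Its GMC measure $M=M_h$, formally
$\exp(ah-\frac{a^2}2\E h^2)\,\dd x$, has the following standard properties
\cite{Kahane,Shamov,Ber,BP}.
\begin{enumerate}
\item[(M1)] $M$ is a measurable function of $h$, and $\E M=\dd x$. Almost surely
$M$ is finite, has no atoms and has full support. Its law is invariant under
rotations and reflections.
\item[(M2)] For each $k\in\Ho$, almost surely $M_{h+k}=e^{ak}M_h$.
\item[(M3)] For measurable $F\ge0$,
\[
 \E\int_{\T}F(M,y)\,M(\dd y)
 =\int_{\T}\E\,F\big(|\cdot-y|^{-\gamma^2/2}M,\,y\big)\,\dd y .
\]
\end{enumerate}
Write $M^e(\xi)$ for the GMC measure of $\sum_n\xi_ne_n$, and set
\[
 M_N^e(\xi)=\exp\Big(\sum_{n\le N}\big(a\xi_ne_n(x)-\tfrac{a^2}2e_n(x)^2\big)\Big)
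 \,\dd x .
\]
For every bounded Borel function $p$,
\begin{equation}\label{eq:martingale}
 \int p\,\dd M_N^e(\xi)\longrightarrow\int p\,\dd M^e(\xi)
 \qquad\text{for $\P$-a.e. }\xi .
\end{equation}
This is also standard, but since our $e_n$ need not be continuous we recall the
reason. Let $p\ge0$ and $k=\sum_{n\le N}s_ne_n$. By the Cameron--Martin formula,
(M1) and (M2),
\[
 \E\Big[e^{\sum_{n\le N}(s_n\xi_n-s_n^2/2)}\int p\,\dd M^e(\xi)\Big]
 =\int p\,e^{ak}\,\dd x ,
\]
which is finite because exponentials of $H^{1/2}$ functions are integrable. The
same identity holds with $M^e_N$ in place of $M^e$. By uniqueness of Laplace
transforms, the left side of \eqref{eq:martingale} is the conditional expectation
of the right side given $\xi_1,\dots,\xi_N$, and the martingale convergence
theorem applies.

\subsection{Quasi-invariance of Gaussian multiplicative chaos}

The pullback of a measure $\nu$ is defined by $\varphi^*\nu(S)=\nu(\varphi(S))$.

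\begin{prop}\label{prop:gmc}
Let $\varphi\in\WP$ and $w\in H^{1/2}(\T)$. Then almost surely
\[
 e^w\,\varphi^*M=Z\,M',
\]
where $Z\in(0,\infty)$ is a random constant, $M'$ is a random measure whose law
is equivalent to that of $M$, and both are functions of $h$.
\end{prop}

\begin{proof}
Take $e_n,f_n,\lambda_n,c_n$ from Lemma~\ref{lem:svd} and write $M=M^e(\xi)$. Put
$v=\log|\varphi'|$. Since $v,w\in H^{1/2}(\T)$, we can expand
\begin{equation}\label{eq:shift}
 (1+a^2)v+w=a\Big(b_0+\sum_{n\ge1}b_nf_n\Big),\qquad\sum_nb_n^2<\infty .
\end{equation}
Define $\zeta_n=\lambda_n\xi_n+b_n$ for $n\ge1$. The Hellinger affinity between
the laws of $\zeta_n$ and $\xi_n$ is
\[
 \Big(1-\frac{(\lambda_n-1)^2}{1+\lambda_n^2}\Big)^{1/2}
 \exp\Big(-\frac{b_n^2}{4(1+\lambda_n^2)}\Big),
\]
and the product of these numbers is positive. By Kakutani's theorem \cite{Kak},
the law of $\zeta$ is equivalent to $\P$. Hence $M':=M^f(\zeta)$ is well defined,
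its law is equivalent to that of $M$, and \eqref{eq:martingale} holds almost
surely for $(f,\zeta)$ as well as for $(e,\xi)$.

Using $\varphi^*\dd x=e^v\dd x$ and $e_n\circ\varphi=\lambda_nf_n+c_n$, we obtain
the exact identity
\begin{equation}\label{eq:finite}
 e^w\,\varphi^*M_N^e(\xi)
 =\exp\Big(a\sum_{n\le N}c_n\xi_n\Big)\,e^{r_N}\,M_N^f(\zeta),
\end{equation}
where $r_N$ is the deterministic function
\[
 r_N=w+v-a\sum_{n=1}^Nb_nf_n
 -\frac{a^2}2\sum_{n=1}^N\big((e_n\circ\varphi)^2-f_n^2\big).
\]
By Lemma~\ref{lem:diagonal} and \eqref{eq:shift}, $r_N\to ab_0$ in $L^1(\T)$. The
series $\sum_nc_n\xi_n$ converges almost surely, and we set
$Z=\exp(ab_0+a\sum_nc_n\xi_n)$.

It remains to let $N\to\infty$ in \eqref{eq:finite}. By Egorov's theorem there
are a subsequence and Borel sets $E_1\subset E_2\subset\cdots$, whose union has
full measure, such that on each $E_j$ the function $w$ is bounded and
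$r_N\to ab_0$ uniformly along the subsequence. Fix an arc $I$ and evaluate
\eqref{eq:finite} on $S=I\cap E_j$. Apply \eqref{eq:martingale} with
$p=(e^w\mathbf 1_S)\circ\varphi^{-1}$ on the left and with $p=\mathbf 1_S$ on the
right. This gives
\[
 (e^w\varphi^*M)(I\cap E_j)=Z\,M'(I\cap E_j)\qquad\text{almost surely.}
\]
A fixed null set almost surely has no $M$-mass, since $\E M=\dd x$. The same is
then true for $M'$, and for $\varphi^*M$ because $\varphi$ preserves null sets.
Letting $j\to\infty$, we see that the two measures almost surely agree on $I$.
Countably many arcs determine a finite measure, so the proof is complete.
\end{proof}

For $w=0$, the measure $ZM'$ is the chaos of the field
$h\circ\varphi+(\frac\gamma2+\frac2\gamma)\log|\varphi'|$. So the proof also
recovers the coordinate change rule of \cite{FS} for $\gamma<2$.

\section{Quasi-invariance of the SLE welding measure}\label{sec:sle}

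\subsection{The welding measure}\label{sec:loop}

Fix $\kappa=\gamma^2\in(0,4)$. Restrict the $\SLE_\kappa$ loop measure
\cite{Zhan} to the loops that separate $0$ from $\infty$. By conformal
invariance, the result is the product of a multiple of Lebesgue measure, for the
logarithm of the conformal radius seen from $0$, and a rotation-invariant
probability measure $\mu^\kappa_\#$, for the loop rescaled to conformal radius
one.

\begin{df}
The measure $\weld$ is the law of $\psi_\eta=g^{-1}\circ f|_{\T}$, where $\eta$
has law $\mu_\#^\kappa$ and $f,g$ are normalized by \eqref{eq:normalization}.
\end{df}

We regard it as a Borel measure for the uniform topology on
homeomorphisms.\footnote{In \cite{FS} the weldings of removable curves are given
the Carath\'eodory topology instead. This makes no difference. Since $\eta$ is
almost surely removable \cite{RS,JS}, the Borel map $\eta\mapsto\psi_\eta$ is
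injective on a Borel set of full measure. By the Lusin--Souslin theorem, the
image of this set is Borel and the two Borel structures agree on it. The image
carries $\weld$, and hence every equivalent law.}

For a finite measure $\nu$ on $\T$ with full support and no atoms, define the
homeomorphism
\[
 \phi_\nu(z)=\exp\big(2\pi i\,\nu([1,z])/\nu(\T)\big),
\]
where $[1,z]$ is the counterclockwise arc. It is unchanged when $\nu$ is
multiplied by a constant. For any orientation-preserving homeomorphism $\chi$,
\begin{equation}\label{eq:compose}
 \phi_\nu\circ\chi=\phi_\nu(\chi(1))\cdot\phi_{\chi^*\nu}.
\end{equation}

\subsection{Welding of quantum disks}

A quantum surface is a domain with a field, and possibly marked points and
curves, taken modulo conformal maps $F$, which act on fields by
$\Gamma\mapsto\Gamma\circ F+(\frac\gamma2+\frac2\gamma)\log|F'|$. Let $\Gamma$ be
a free boundary Gaussian free field on $\D$ with mean zero on $\T$. Its trace is
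the field $h$ of Section~\ref{sec:gmc-prelim}, and its quantum boundary length is
a constant multiple of $M_h$, with total mass $L$, say. The quantum disk with one
interior point and boundary length $\ell$ is the finite measure $\Disk$ that
describes the surface
\[
 \big(\D,\ \Gamma-\gamma\log|\cdot|+\tfrac2\gamma\log(\ell/L),\ 0\big)
\]
when the law of $\Gamma$ is weighted by a power of $L$ and a positive constant
depending on $\gamma$ and $\ell$; see \cite[Section~4]{ARS} and \cite{HRV}. Since
$\log|\cdot|$ vanishes on $\T$, the normalized boundary length in this embedding
has a law equivalent to that of $M/M(\T)$, for every $\ell$.

Given two independent such disks, sample a point on each boundary from the
normalized length, and weld the disks conformally by matching lengths from these
points \cite{Sheffield}. The result is a sphere with two marked points and a loop
separating them. Its law is denoted by $\operatorname{Weld}(\Disk,\Disk)$.
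Finally, let $\mathrm{LF}$ be the law of the Liouville field on the sphere with
insertions of weight $\gamma$ at $0$ and $\infty$. We need to know only that it
is a nonzero $\sigma$-finite measure.

\begin{thm}[Ang--Holden--Sun \cite{AHS}; this form is {\cite[Lemma~7.7]{ACSW}}]
\label{thm:disks}
If $(\Gamma,\eta)$ is sampled from $\mathrm{LF}\times\mu_\#^\kappa$, then the law
of the quantum surface $(\hat{\mathbb C},\Gamma,\eta,0,\infty)$ is a positive
multiple of
\[
 \int_0^\infty\ell\,\operatorname{Weld}\big(\Disk,\Disk\big)\,\dd\ell .
\]
\end{thm}

In \cite{ACSW} the theorem is stated on the cylinder and the scale of the loop is
fixed by another convention. This does not affect the law of the loop modulo
dilations, which is all that we use. The following consequence is due to Fan and
Sung \cite{FS}. We derive it by averaging over rotations; compare also
\cite{Fan}.

\begin{lem}\label{lem:welding}
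Let $M_1,M_2$ be independent copies of $M$, and let
$\rho(x)=|x-1|^{-\gamma^2/2}$. Then $\weld$ is equivalent to the law of
$\phi_{\rho M_2}^{-1}\circ\phi_{M_1}$.
\end{lem}

\begin{proof}
Let $R$ be a uniform rotation, independent of everything else, and set
\[
 \Psi=R\circ\psi_\eta,\qquad W=\phi_{M_2}^{-1}\circ R\circ\phi_{M_1}.
\]
We first show that $\Psi$ and $W$ have equivalent laws. Call a Borel set of
homeomorphisms bi-invariant if it is preserved by composition with rotations on
both sides. Whether $\psi_\eta$ lies in such a set depends only on the conformal
type of $(\hat{\mathbb C},\eta,0,\infty)$, so we can compare the two descriptions
in Theorem~\ref{thm:disks}. In the first, $\eta$ is sampled from $\mu^\kappa_\#$
independently of the field. In the second, the welding is
$\phi_{\nu_2}^{-1}\circ R\circ\phi_{\nu_1}$ up to rotations on both sides, where
$\nu_1,\nu_2$ are the boundary lengths of the two disks. (The second disk is
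carried to $\D^*$ by $z\mapsto1/z$, which is harmless by (M1).) Hence a
bi-invariant set is null for $\Psi$ if and only if it is null for $W$.

Moreover, the laws of $\Psi$ and $W$ are invariant under rotations on both sides.
Indeed, for a rotation $S$, the maps $\psi_\eta\circ S$ and $\phi_{M_i}\circ S$
differ from $\psi_{S^{-1}\eta}$ and $\phi_{S^*M_i}$ by rotations on the left.
These are absorbed by $R$, and the laws of $\eta$ and $M_i$ are rotation
invariant. It follows that, for either law, a Borel set $B$ is null if and only
if the bi-invariant set
\[
 \Big\{\chi:\iint\mathbf 1_B(S_1\circ\chi\circ S_2)\,\dd S_1\,\dd S_2>0\Big\}
\]
is null, where $\dd S_i$ is Haar measure on rotations. So the two laws are
equivalent.

Now apply the map $\chi\mapsto\chi/\chi(1)$, which sends $\Psi$ to $\psi_\eta$.
Given $M_1$ and $M_2$, the point $y=W(1)=\phi_{M_2}^{-1}(R(1))$ has law
$M_2/M_2(\T)$. Let $S_y$ be multiplication by $y$. By \eqref{eq:compose},
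\[
 W/y=\phi_{S_y^*M_2}^{-1}\circ\phi_{M_1},
\]
and $S_y^*M_2$ is independent of $M_1$. By (M3) and rotation invariance, after
weighting the probability measure by $M_2(\T)$, the law of $S_y^*M_2$ is that of
$\rho M$. The weight is positive and finite, so it does not change the null sets.
This also shows that $\rho M$ is almost surely finite.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equivalence of laws is preserved by measurable maps and by independent products.
By Lemma~\ref{lem:welding} we may therefore replace $\psi$ by
$\chi=\phi_{\rho M_2}^{-1}\circ\phi_{M_1}$. Since $\varphi(1)=1$,
\eqref{eq:compose} gives
\[
 \chi\circ\varphi=\phi_{\rho M_2}^{-1}\circ\phi_{\varphi^*M_1},\qquad
 \varphi^{-1}\circ\chi=\phi_{\varphi^*(\rho M_2)}^{-1}\circ\phi_{M_1}.
\]
Proposition~\ref{prop:gmc} with $w=0$ shows that
$\phi_{\varphi^*M_1}=\phi_{M_1'}$, where $M_1'$ is independent of $M_2$ and has a
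law equivalent to that of $M_1$. This proves the first item. For the second,
note that
\[
 \varphi^*(\rho M_2)=\rho\,e^w\varphi^*M_2,\qquad
 w=-\frac{\gamma^2}2\log\Big|\frac{\varphi(\cdot)-1}{\cdot-1}\Big| ,
\]
and $w\in H^{1/2}(\T)$ by hypothesis. Proposition~\ref{prop:gmc} now shows that
$\phi_{\varphi^*(\rho M_2)}=\phi_{\rho M_2'}$, where $M_2'$ is independent of
$M_1$ and has a law equivalent to that of $M_2$.
\end{proof}

\begin{remark}\label{rem:ratio}
The log-ratio hypothesis can be dropped by quoting the version of Shen's theorem
on the line \cite{ST}: if an increasing homeomorphism $\tilde\varphi$ of
$\mathbb R$ has a quasiconformal extension to the upper half-plane whose Beltrami
coefficient is square-integrable for the hyperbolic area, then
$\log\tilde\varphi'$ has finite $H^{1/2}$ seminorm. For $\varphi\in\WP$ fixing
$1$, this applies to $\tilde\varphi=\tau\circ\varphi\circ\tau^{-1}$ with
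$\tau(z)=i(1+z)/(1-z)$. The chain rule gives
\[
 (\log\tilde\varphi')\circ\tau
 =\log|\varphi'|-2\log\Big|\frac{\varphi(\cdot)-1}{\cdot-1}\Big| .
\]
The seminorm is M\"obius invariant, so the last term belongs to $H^{1/2}(\T)$.
\end{remark}

\end{document}
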